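\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\hg}{\hat g}
\newcommand{\vol}{\hat\varepsilon}
\newcommand{\bl}{\mathbf l}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bmb}{\bar{\mathbf m}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\title{\bf Completeness of the Jackiw-Teitelboim sector of extreme Kerr-Newman (Anti-)de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jackiw-Teitelboim (JT) modes of rotating black holes have so far been identified within special classes of axisymmetric perturbations. We remove this restriction. For any linear perturbation of an Einstein-Maxwell near horizon geometry fibered over AdS$_2$, dS$_2$ or Mink$_2$, in any dimension, we show that the variation of the transverse area obeys the JT equation. For the rotating Kerr-Newman-(A)dS$_4$ throats, including the Cold, Nariai and Ultracold ones, we then prove that this dilaton is the only non-radiative degree of freedom. At fixed electromagnetic charges, the smooth perturbations with vanishing radiative curvature scalars form a four-dimensional space modulo gauge, and each is tangent to an explicit family of exact solutions. No symmetry or boundary condition is assumed. Finally, we bound the axisymmetric radiative spectrum of the uncharged throats. For Kerr-AdS$_4$ the lowest conformal dimension obeys the sharp bounds $(1+\sqrt{10})/2<\Delta_0<3$, so a gap always separates it from the dilaton.
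\end{abstract}

\tableofcontents

\section{Introduction}

Jackiw-Teitelboim (JT) gravity \cite{JT} and its Schwarzian boundary mode \cite{NAdS} describe the leading departure of a black hole from extremality. With spherical symmetry this follows from a reduction on the sphere, and Birkhoff's theorem guarantees that nothing in the $s$-wave has been missed. Neither tool is available for a rotating black hole. Reductions reproduce its thermodynamics \cite{Moitra}, but locating the dilaton among the solutions of the four-dimensional equations is a separate problem.

For extreme Kerr, Castro and Godet found the JT mode with a metric ansatz \cite{CG}. Castro, Godet, Sim\'on, Song and Yu then described the axisymmetric perturbations of that throat in the Teukolsky formalism \cite{CGSSY}. Mariani and Toldo \cite{MT} included a cosmological constant. Within an axisymmetric ansatz of prescribed angular dependence, they found a JT mode for Kerr-AdS$_4$ and for the \textbf{Cold}, \textbf{Nariai} and \textbf{Ultracold} limits of Kerr-dS$_4$. Most recently, Liu, Pando Zayas and Zhang \cite{LPZ} recovered the Kerr-AdS$_4$ mode from a low-lying axisymmetric Hertz potential, and extended the ansatz of \cite{MT} to Kerr-Newman-AdS$_4$.

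These works exhibit a JT mode. They do not say what the dilaton of a general perturbation is, or whether other modes are also invisible to the Teukolsky scalars. On the second point, studies of the Kerr throat \cite{AHMR,CGSSY} appeal to Wald's theorem \cite{Wald73}. That theorem concerns the full Kerr geometry, as do its recent charged counterparts \cite{KNrecent}. There the principal null congruences expand, while in a throat they do not. The closest uniqueness results for throats that we know assume invariance under the near horizon symmetries \cite{HSS}, or treat stationary axisymmetric deformations at first order in the distance from the Kerr horizon \cite{LL}.

Our aim is to settle both questions. We obtain three results.
\begin{enumerate}
\item \emph{Every perturbation has a dilaton.} The gauge invariant $\Phi=\delta(\text{Area})/4$ obeys the JT equation, coupled to a two-dimensional gauge field and to the integrated stress tensor of any neutral source. This holds in any dimension.
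\item \emph{There is no other non-radiative mode.} On a rotating Kerr-Newman-(A)dS$_4$ throat, a smooth perturbation is determined up to gauge by $\Phi$, its electromagnetic charges and its radiative curvature scalars. Every solution of the JT equation occurs, and integrates to an exact solution. This is the analogue of Wald's theorem for throats, and is our main result.
\item \emph{The dilaton lies below a gap.} For Kerr-(A)dS$_4$ we bound the masses of all axisymmetric radiative modes on each extremal branch, with optimal constants for Kerr-AdS$_4$. The Kerr-AdS$_4$ spectrum has been studied numerically and asymptotically in \cite{DSS,HKS,LPZ}.
\end{enumerate}

In \textbf{Section \ref{s2}} we write the black hole in a form that stays regular in the throat. In \textbf{Section \ref{s3}} we use this form to build four parameters' worth of exact solutions through each throat. \textbf{Section \ref{s4}} derives the JT equation for arbitrary perturbations and fixes the Schwarzian coupling. \textbf{Section \ref{s5}} proves completeness, and \textbf{Section \ref{s6}} bounds the radiative spectrum. The separation of the Teukolsky equation is carried out in Appendix \ref{app}.

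\section{Kerr-Newman black holes in (Anti-)de Sitter space}\label{s2}

We work with the action
\begin{equation}\label{action}
I=\frac1{16\pi}\int\sqrt{-g}\,\big(R-2\Lambda-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\big),
\end{equation}
and in four dimensions we set $\lambda=\Lambda/3$, which may have either sign or vanish. In Carter's form \cite{Carter} the black hole is
\begin{equation}\label{KN}
\begin{split}
ds^2&=-\frac{\Delta_r}{\Sigma}\big(dt-(a^2-x^2)d\chi\big)^2+\Sigma\Big(\frac{dr^2}{\Delta_r}+\frac{dx^2}{X}\Big)+\frac{X}{\Sigma}\big(dt-Wd\chi\big)^2,\\
\mathcal F&=-d\Big[\frac{qr}{\Sigma}\big(dt-(a^2-x^2)d\chi\big)\Big],
\end{split}
\end{equation}
with
\begin{equation}
\begin{gathered}
W=r^2+a^2,\qquad \Sigma=r^2+x^2,\qquad \Xi=1+\lambda a^2,\\
\Delta_r=W(1-\lambda r^2)-2mr+q^2,\qquad X=(a^2-x^2)(1+\lambda x^2).
\end{gathered}
\end{equation}
The usual angles are given by $x=a\cos\theta$ and $\chi=\varphi/(a\Xi)$. We assume $a>0$ and $\Xi>0$ throughout. The angular momentum is $J=ma/\Xi^2$, the charge is $Q=q/\Xi$, and a horizon has entropy $S=\pi W/\Xi$. When $q=0$ the Maxwell perturbation decouples, and we drop it.

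\subsection{A two-dimensional form of the solution}

Define
\begin{equation}\label{2d}
dy=\frac{dr}{W},\qquad F(y)=\frac{\Delta_r}{W^2},\qquad \hg=-Fdt^2+\frac{dy^2}{F},\qquad \omega=d\chi-\frac{dt}{W}.
\end{equation}
We take the volume form $\vol=dy\wedge dt$ and the convention $\alpha\wedge{*\alpha}=|\alpha|^2\vol$. Then $*dr=\Delta_r\,dt/W$ and $d\omega=(2r/W)\vol$. Substituting $dt-(a^2-x^2)d\chi=\Sigma\,dt/W-(a^2-x^2)\omega$ in \eqref{KN} gives
\begin{equation}\label{uplift}
\begin{split}
ds^2&=\Sigma\,\hg+2(a^2-x^2)\,\omega\,{*dr}+\frac{XW^2-(a^2-x^2)^2\Delta_r}{\Sigma}\,\omega^2+\frac{\Sigma}{X}dx^2,\\
\mathcal F&=\frac{q(r^2-a^2)}{W}\,\vol+d\Big[\frac{qr(a^2-x^2)}{\Sigma}\,\omega\Big].
\end{split}
\end{equation}
Here $r$ appears as a scalar field on a two-dimensional base, and no longer needs to be a good coordinate. In terms of $(\theta,\varphi)$, these fields are smooth at both poles for any profile of $r$.

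\subsection{Extremal limits and near horizon geometries}

At a multiple root $r_0>0$ of $\Delta_r$ we have
\begin{equation}\label{ext}
\begin{gathered}
a^2+q^2=r_0^2(1-\lambda a^2-3\lambda r_0^2),\qquad m=r_0(1-\lambda a^2-2\lambda r_0^2),\\
\kappa\equiv-\tfrac12\Delta_r''(r_0)=6\lambda r_0^2+\lambda a^2-1 .
\end{gathered}
\end{equation}
The first two relations imply $m>0$ for either sign of $\lambda$. The near horizon geometry, or throat, is \eqref{uplift} with $r\equiv r_0$ on a base of curvature $\hat R=2\kappa$:
\begin{equation}\label{throat}
ds^2=\Gamma\,\hg+\frac{dx^2}{P}+P\,(d\tilde\chi+2r_0A)^2,\qquad \hg=\kappa s^2du^2+2\,du\,ds,\qquad A=s\,du .
\end{equation}
Here $\Gamma=r_0^2+x^2$, $P=X/\Gamma$, $\tilde\chi=W\chi$ and $\vol=ds\wedge du$. The sphere is fibered along
\begin{equation}
K=2r_0\,\partial_{\tilde\chi}=k\,\partial_\varphi,\qquad k=\frac{2r_0a\Xi}{W}.
\end{equation}
The three cases are:
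\begin{itemize}
\item $\kappa<0$: the \textbf{Cold} branch and all black holes with $\lambda\le0$, with base AdS$_2$;
\item $\kappa>0$: the \textbf{Nariai} branch, with base dS$_2$;
\item $\kappa=0$: the \textbf{Ultracold} solutions, with base Mink$_2$.
\end{itemize}
We leave $\kappa$ unnormalized so as to treat them together. The base is the $(u,s)$ plane, or any coordinate rectangle around its origin.

It is useful to trade $(r,a)$ for $v=W/\Xi$ and $w=a^2/\Xi$. Since $1/\Xi=1-\lambda w$ and $r^2=\Xi(v-w)$, at any radius
\begin{equation}\label{vw}
\Delta_r-r\Delta_r'=\Xi^2\big[Q^2-v(1-3\lambda v)+2w(1-2\lambda v)\big].
\end{equation}
In a throat the bracket vanishes, the entropy is $S_0=\pi v$, and
\begin{equation}\label{nondeg}
1-2\lambda v=\frac{m}{r_0\Xi}>0,\qquad \kappa=-\Xi\,(1-6\lambda v+4\lambda w).
\end{equation}

\section{Thermodynamics and exact geometry near extremality}\label{s3}

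A throat is usually reached through a singular decoupling limit, which has to be designed separately in the Ultracold case \cite{MT}. Here we place each throat at a regular point of one family of exact solutions. The coordinates are of the kind introduced in \cite{Israel}. The view of throat perturbations as the first step towards a full black hole was developed for AdS$_2\times S^2$ in \cite{HLP}.

\subsection*{A four-parameter family}

Fix $Q$. Put the origin of $y$ at a radius $r_*$ near $r_0$, and let $v_*$ be the value of $v$ there. Given $v_*$ and three small constants $p,b,c$, determine $(w,m)$ from
\begin{equation}\label{cond}
F(0)=2pb,\qquad F'(0)=2c .
\end{equation}
The implicit function theorem applies. Indeed, at the throat the Jacobian of $(\Delta_r-r\Delta_r',\Delta_r)$ with respect to $(w,m)$ is triangular, with non-zero diagonal entries $2\Xi^2(1-2\lambda v)$ and $-2r_0$. Now set
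\begin{equation}\label{family}
\begin{gathered}
y=pu+s\,y_1(u),\qquad y_1=b+\frac12\int_0^uF'(pu')\,du',\qquad \omega=d\chi+\Big(\int_0^s\frac{2r}{W}\,ds'\Big)du,\\
\hg=-U du^2+2\,du\,ds,\qquad U=s^2\int_0^1(1-\xi)\,F''(pu+\xi s y_1)\,d\xi .
\end{gathered}
\end{equation}
On any compact part of the base, these fields depend smoothly on $(v_*,p,b,c)$. At $v_*=S_0/\pi$ and $p=b=c=0$, inserting them in \eqref{uplift} gives the throat.

They solve the field equations for all nearby values of the parameters. To see this, note that $2py_1=F(pu)$ and $2y_1'=F'(pu)$. Taylor's formula then gives
\begin{equation}
Uy_1^2+2y_1(p+sy_1')=F(y),
\end{equation}
which says that $|dy|^2=F$. Where $y_1\ne0$ define $d\tilde u=du/y_1$. Then $\hg=-F d\tilde u^2+2\,d\tilde u\,dy$ and $d\omega=(2r/W)\vol$. So the solution is locally \eqref{KN} on the dense set $y_1F\neq0$, and the field equations hold everywhere by continuity.

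\subsection*{Entropy and angular momentum}

Let $\Phi$ be the first-order change in one quarter of the area of the sphere at $(u,s)$. Since $\Delta_r=W^2|dy|^2$ is of second order, \eqref{uplift} gives $\Phi=\delta(\pi W/\Xi)$. Using $F''(0)=-2\kappa$ at the throat,
\begin{equation}\label{Phi4}
\Phi=\pi\,\delta v_*+2r_0S_0\Big[p\Big(u-\frac{\kappa}{2}u^2s\Big)+b\,s+c\,us\Big].
\end{equation}
The operator $\nabla_a\nabla_b-\hg_{ab}\Box-\kappa\hg_{ab}$ annihilates the functions multiplying $p$ and $b$. It sends $us$ to $-\hg_{ab}$ and $1$ to $-\kappa\hg_{ab}$.

The first-order form of \eqref{vw} at $r_*$ is $-2r_0Wc=2\Xi^2(1-2\lambda v)\delta w+\kappa\Xi\,\delta v_*$. Therefore
\begin{equation}
-2r_0S_0\,c-\kappa\pi\,\delta v_*=2\pi\,\Xi(1-2\lambda v)\,\delta w .
\end{equation}
Since $\Delta_r(r_*)=0$ to first order, we may also write
\begin{equation}
J=\frac12\sqrt{\frac{w}{v_*-w}}\,\big[v_*(1-\lambda v_*)+Q^2\big].
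\end{equation}
At the throat the bracket equals $2(v-w)(1-2\lambda v)$, so $\delta v_*$ drops out of $\delta J$. With $k=2\Xi\sqrt{w(v-w)}/v$ we find $k\,\delta J=\Xi(1-2\lambda v)\delta w$. Hence
\begin{equation}\label{JTJ}
\big(\nabla_a\nabla_b-\hg_{ab}\Box-\kappa\hg_{ab}\big)\Phi=2\pi k\,\delta J\;\hg_{ab}.
\end{equation}
For $\delta J=0$ this is the JT equation of \cite{MT,LPZ}. For constant $\Phi$ and $\kappa<0$ it is the entropy perturbation law studied in \cite{HSS}.

\section{The JT equation for arbitrary perturbations}\label{s4}

We now show that an equation of the form \eqref{JTJ} holds for every perturbation. The argument works in any dimension.

\subsection{Setup for the perturbations}

Let $H$ be a closed manifold with metric $\gamma$, covariant derivative $D_i$ and Killing vector $K$. Let $\Gamma>0$ and $\psi$ be $K$-invariant functions on $H$, and $B$ a closed two-form with $\iota_KB=-d\psi$. For \emph{any} Lorentzian metric $\hg$ and one-form $A$ on the base, define a configuration $Z[\hg,A]$ by
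\begin{equation}\label{general}
g=\Gamma\,\hg+\gamma_{ij}\,\vartheta^i\vartheta^j,\qquad \mathcal F=\psi\,dA+\tfrac12B_{ij}\,\vartheta^i\wedge\vartheta^j,\qquad \vartheta^i=dy^i+K^iA .
\end{equation}
Write $dA=f\vol$. In the frame $e_a=\partial_a-A_aK$, $\partial_i$, the Kaluza-Klein and warped product formulas give
\begin{equation}\label{ricci}
\begin{split}
R_{ab}&=\frac12\Big(\hat R-D^2\Gamma+\frac{f^2|K|^2}{\Gamma}\Big)\hg_{ab},\qquad R_{ai}=\frac{K_i}{2\Gamma}\,\vol_{ab}\nabla^bf,\\
R_{ij}&=R_{ij}[\gamma]-\frac{D_iD_j\Gamma}{\Gamma}+\frac{D_i\Gamma D_j\Gamma-f^2K_iK_j}{2\Gamma^2}.
\end{split}
\end{equation}
Our only assumption is that $Z$ solves the field equations of \eqref{action} when $\hat R=2\kappa$ and $f=1$. This is the background. It covers \eqref{throat}, and the vacuum near horizon geometries with compact cross-section in any dimension \cite{KL,DL}.

Let $Y=(h,\mathfrak a)$, with $\delta g=h$ and $\delta\mathcal F=d\mathfrak a$, be a smooth solution of the linearized equations. We allow a neutral source $T_{\mu\nu}$. Define on the base
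\begin{equation}\label{defs}
\Phi=\frac18\int_H\gamma^{ij}h_{ij},\qquad t_{ab}=\int_HT(e_a,e_b),\qquad j_a=\int_HT(e_a,K).
\end{equation}
Thus $\Phi=\delta(\text{Area})/4$. It is gauge invariant, because the fibers of the background are closed and totally geodesic. On the ansatz of \cite{MT} it is a constant multiple of the field called $\Phi$ there.

\begin{theorem}\label{t1}
For every such perturbation there is a function $\mathcal J$ on the base with
\begin{equation}\label{JT}
\big(\nabla_a\nabla_b-\hg_{ab}\Box-\kappa\hg_{ab}\big)\Phi=2\pi\big(\mathcal J\,\hg_{ab}-t_{ab}\big),\qquad d\mathcal J=-{*j}.
\end{equation}
\end{theorem}

\subsection{Derivation}

We use the symmetry of the linearized field equations, in the spirit of \cite{Wald78}. Let $\mathcal E(Z)\cdot Y$ be the Euler-Lagrange density of \eqref{action}, evaluated on $Z$ and contracted with $Y$.

Evaluate it on $Z[\hg,A]$ with arbitrary $\hg$ and $A$. By \eqref{ricci}, $\hat R$ cancels from the $ab$ components of the Einstein tensor. It enters only as the term $-\hat R\,\gamma_{ij}/2\Gamma$ in the $ij$ components. All other frame components of $\mathcal E$, including the Maxwell equation and stress tensor, depend on $(\hg,A)$ only through $f$ and $df$. Since $\mathcal E$ vanishes on the background, and $\sqrt{-g}=\Gamma\sqrt{-\hg}\sqrt\gamma$,
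\begin{equation}
\int_H\mathcal E(Z[\hg,A])\cdot Y=\Big[\frac{\Phi}{4\pi}(\hat R-2\kappa)+M\,(f-1)+M^a\partial_af+\dots\Big]\vol .
\end{equation}
Here $M$ and $M^a$ are fiber integrals linear in $Y$, and the dots are quadratic in $f-1$ and $df$. Set $\mathcal J=M-\nabla_aM^a$.

Now vary $(\hg,A)$ about the background with compact support, keeping $Y$ fixed. The resulting change of $Z$ is
\begin{equation}
\tilde Y=\big(\Gamma\,\delta\hg+2K_i\vartheta^i\,\delta A,\ \psi\,\delta A\big).
\end{equation}
If $\mathcal E'$ denotes the linearized operator, we obtain
\begin{equation}\label{IJT}
\int(\mathcal E'\tilde Y)\cdot Y=\delta_{\hg,A}I_{\rm JT},\qquad I_{\rm JT}=\int\Big[\frac{\Phi}{4\pi}(\hat R-2\kappa)\,\vol+\mathcal J\,(dA-\vol)\Big].
\end{equation}
The operator $\mathcal E'$ is the Hessian of an action at a solution, and $\tilde Y$ has compact support. So the left side equals
\begin{equation}
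\int(\mathcal E'Y)\cdot\tilde Y=-\frac12\int\sqrt{-g}\,T^{\mu\nu}\tilde h_{\mu\nu}=-\int\Big(\frac12t^{ab}\delta\hg_{ab}+j^a\delta A_a\Big)\vol .
\end{equation}
Finally use $\delta\hat R=(\nabla^a\nabla^b-\hg^{ab}\Box-\kappa\hg^{ab})\delta\hg_{ab}$. The coefficients of $\delta\hg_{ab}$ and $\delta A$ give \eqref{JT}. \hfill$\square$

\medskip
Without sources, $\mathcal J$ is constant and \eqref{JT} is equivalent to
\begin{equation}\label{hess}
\nabla_a\nabla_b\Phi=-(\kappa\Phi+2\pi\mathcal J)\,\hg_{ab}.
\end{equation}
A solution is fixed by $\mathcal J$ and by the values of $\Phi$ and $d\Phi$ at one point. The space $\mathcal V$ of solutions is therefore four-dimensional, and consists of the functions \eqref{Phi4}.

\subsection{Schwarzian coupling and the Ultracold case}

The source term in \eqref{JT} fixes the normalization of the Schwarzian with no choice of counterterms. The remaining steps are standard \cite{NAdS}. For $\kappa<0$, rescale the base to unit radius and write
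\begin{equation}
\hg=-\big(s^2+2\mathcal S(u)\big)du^2+2\,du\,ds,\qquad \mathcal S=\{\mathfrak f(u),u\},
\end{equation}
where $\mathfrak f$ is Poincar\'e time. Take $\mathcal J=0$ and an ingoing flux $t_{uu}(u)$. Then \eqref{JT} gives $\Phi=\nu(u)s+\nu'(u)$ with
\begin{equation}
\nu'''+2\mathcal S\nu'+\mathcal S'\nu=-2\pi t_{uu}.
\end{equation}
For constant $\nu=2\pi C$ this reads $\partial_u(-C\mathcal S)=t_{uu}$, the equation of motion of $-C\int\{\mathfrak f,u\}\,du$ coupled to the flux.

If $u$ is normalized as the time $t$ of \eqref{KN}, then $s=|\kappa|y$ and $\Phi=2r_0S_0\,y$. Hence
\begin{equation}
C=\frac{r_0S_0}{\pi|\kappa|},\qquad\text{and for $q=0$}\qquad \frac1{2\pi^2C}=\frac{(1+3\lambda r_0^2)(1-6\lambda r_0^2-3\lambda^2r_0^4)}{4\pi^2r_0^3(1+\lambda r_0^2)} .
\end{equation}
The last expression is the mass gap obtained from thermodynamics in \cite{MT}, which checks the normalization of \eqref{JT}.

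For $\kappa=0$, \eqref{IJT} is the $\widehat{\rm CGHS}$ model \cite{CJ}, whose relation to Ultracold black holes was noticed in \cite{CMT,MT}. Our derivation identifies its gauge field with the connection of the rotating fibration. By \eqref{JTJ}, its cosmological term is set by $k\,\delta J$.

\section{Non-radiative perturbations of Kerr-Newman-(A)dS$_4$}\label{s5}

\subsection{Setup and statement}

We return to the throat \eqref{throat}, without sources. We keep the electric and magnetic charges fixed. Nothing is lost, since their variations can be removed by subtracting a neighbouring throat and a duality rotation. In particular $\delta\mathcal F$ is exact, and Theorem \ref{t1} applies. A perturbation is \emph{pure gauge} if it is generated by a smooth vector field. This includes the large diffeomorphisms that reparametrize boundary time.

We use the Newman-Penrose (NP) equations \cite{NP} for the metric $-g$, with tetrad $(\bl,\bn,\bmm,\bmb)$. An underline denotes the exchange $\bl\leftrightarrow\bn$, $\bmm\leftrightarrow\bmb$. The principal tetrad of the throat has
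\begin{equation}\label{tetrad}
\bl=\Gamma^{-1}\partial_s,\qquad \bn=-e_u+\tfrac12\kappa s^2\partial_s,
\end{equation}
and $\bmm$ tangent to the spheres. We orient $\bmm$ so that the non-zero Weyl and Maxwell scalars take their usual form,
\begin{equation}\label{psi2}
\Psi_2=-\frac{m\bar\zeta-q^2}{\zeta^3\bar\zeta},\qquad \phi_1\propto\frac{q}{\zeta^2},\qquad \zeta=r_0-ix .
\end{equation}
The spin coefficients $\kappa_{\rm NP},\sigma,\rho$ and their underlined partners vanish on the background.

The \emph{radiative scalars} of a perturbation are $\delta\Psi_0$ and $\delta\Psi_4$, together with
\begin{equation}
2\phi_1\delta\Psi_1-3\Psi_2\delta\phi_0,\qquad 2\phi_1\delta\Psi_3-3\Psi_2\delta\phi_2
\end{equation}
when $q\ne0$. They are invariant under infinitesimal diffeomorphisms and tetrad rotations. We call a perturbation \emph{non-radiative} if they all vanish.

\begin{theorem}\label{t2}
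On every throat \eqref{throat}, the map $Y\mapsto\Phi$ is an isomorphism from the smooth non-radiative perturbations at fixed charges, modulo gauge, onto $\mathcal V$. Each such perturbation is gauge equivalent to a tangent vector of the exact family \eqref{uplift}, \eqref{family}.
\end{theorem}

The exact family is locally Kerr-Newman-(A)dS, so its tangent vectors are non-radiative. By \eqref{Phi4} their dilatons fill $\mathcal V$. It remains to prove that \emph{a non-radiative perturbation with $\Phi=0$ is pure gauge}. For the rest of this section, equations for the perturbed fields are understood to first order.

For $q=0$ the background $\Psi_2$ has no zeros, and for $q\neq0$ neither has $\phi_1$. We can therefore use null rotations to set $\Psi_1=\Psi_3=\phi_0=\phi_2=0$. The Bianchi identities then contain
\begin{equation}
\kappa_{\rm NP}(3\Psi_2-2\Phi_{11})=0,\qquad \sigma(3\Psi_2+2\Phi_{11})=0,
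\end{equation}
and their partners, where the Ricci component $\Phi_{11}$ is real. As a rational function of $x$, $\Psi_2$ has a pole of order at least two at $\zeta=0$ and at most one at $\bar\zeta=0$. So it is non-real on a dense set, and
\begin{equation}\label{GS}
\kappa_{\rm NP}=\sigma=\underline\kappa_{\rm NP}=\underline\sigma=0 .
\end{equation}
Extend $\zeta$ to the perturbed solution by keeping $\Psi_2\zeta^3$ fixed if $q=0$, and $\phi_1\zeta^2$ fixed if $q\ne0$. The Bianchi identities in the first case, and Maxwell's equations in the second, become
\begin{equation}\label{dzeta}
\bl(\zeta)=-\rho\zeta,\qquad \bn(\zeta)=-\underline\rho\,\zeta,\qquad \bmm(\zeta)=-\tau\zeta,\qquad \bmb(\zeta)=-\underline\tau\,\zeta .
\end{equation}

\subsection{The dilaton fixes the expansion and twist}

Since $\rho$ is of first order, it obeys the NP equation
\[
\bmm(\rho)=(\bar\alpha_{\rm NP}+\beta_{\rm NP})\rho+(\rho-\bar\rho)\tau
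\]
with background coefficients. The background $\bl$ is a gradient, so $\bar\alpha_{\rm NP}+\beta_{\rm NP}=\tau$. On each sphere we thus have
\begin{equation}\label{codazzi}
\bmm(\rho)=(2\rho-\bar\rho)\,\tau,\qquad \tau=\frac{i\,\bmm(x)}{\zeta}.
\end{equation}
Two solutions are
\begin{equation}
\rho_1=\frac1{\zeta^2\bar\zeta},\qquad \rho_2=G\rho_1,\qquad G=-2r_0x+i\Gamma ,
\end{equation}
as one checks using $G'=-2\zeta$.

These span all smooth solutions, axisymmetric or not. Because $\Imm G>0$, we can write $\rho=c_1\rho_1+c_2\rho_2$ with smooth real functions $c_1,c_2$. Equation \eqref{codazzi} becomes $\bmm(c_1)+G\,\bmm(c_2)=0$. Multiply by $\bmb(c_2)$, take the imaginary part and integrate:
\begin{equation}
\int_{S^2}\Gamma\,|\bmm(c_2)|^2=\pm\frac12\int_{S^2}dc_1\wedge dc_2=0 .
\end{equation}
Hence $c_2$, and then $c_1$, is constant on each sphere.

The two constants are fixed by the identities
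\begin{equation}\label{sumrules}
\int_{S^2}\Imm\rho=0,\qquad \int_{S^2}\Imm(G\rho)=-2\,\partial_s\Phi .
\end{equation}
To prove them, first use a different tetrad of the perturbed metric, in which $\bmm$ is tangent to the coordinate spheres. There $\rho$ is real, and $-2\rho$ is the expansion of the sphere along $\bl$. Since $\partial_s=\Gamma\,\bl$, the second identity is the first variation formula for the area.

It remains to check that both integrals are independent of the tetrad. The only first-order rotation that affects $\rho$ is $\delta\bl=\bar\eta\,\bmm+\eta\,\bmb$, $\delta\bmm=\eta\,\bn$. From $\rho=\bmm^\mu\bmb^\nu\nabla_\nu\bl_\mu$ one finds
\begin{equation}
\delta\rho=-\operatorname{div}_{S^2}(\eta\,\bmb)+2\Ree(\bar\tau\eta).
\end{equation}
The imaginary part is a divergence, so the first integral is unchanged. After integrating by parts, the second changes by
\begin{equation}
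\int_{S^2}\Big[\Imm\big(G'\eta\,\bmb(x)\big)+2\Ree\big(\Gamma\bar\tau\eta\big)\Big].
\end{equation}
The integrand vanishes, because $G'=-2\zeta$ and $\Gamma\bar\tau=-i\zeta\,\bmb(x)$. This proves \eqref{sumrules}.

Now $\Imm\rho_1=x/\Gamma^2$ is odd in $x$, while $\Imm\rho_2=r_0(x/\Gamma)'$ integrates to $4\pi r_0/\Xi$ with the area element $dx\,d\tilde\chi$. The first identity gives $c_2=0$, and the second gives
\begin{equation}\label{rho}
\rho=-\frac{\Xi}{2\pi r_0}\,\frac{\partial_s\Phi}{\zeta^2\bar\zeta}.
\end{equation}
On the exact family this is the familiar $\rho=-\bl(r)/\zeta$. The same argument, using the other null coordinate on the base, applies to $\underline\rho$. In particular,
\begin{equation}\label{kundt}
\Phi=0\quad\Longrightarrow\quad\rho=\underline\rho=0 .
\end{equation}

\subsection{Fixing the gauge}

Assume $\Phi=0$ from now on. We bring the perturbed metric to the form \eqref{general} in four steps.

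First, by \eqref{kundt} the planes spanned by $\bmm,\bmb$ are integrable. They are annihilated by $dx^a+\alpha^a$, where $x^a=(u,s)$ and the $\alpha^a$ are first-order one-forms along the spheres. Integrability says that $\alpha^a$ is closed on each sphere, hence exact. A shift of $x^a$ then makes the coordinate spheres tangent to these planes. Write
\begin{equation}
ds^2=\mathcal G_{ab}\,dx^adx^b+\gamma_{ij}(dy^i+N^i_adx^a)(dy^j+N^j_bdx^b).
\end{equation}
The second fundamental form of the spheres has components $\rho,\sigma,\underline\rho,\underline\sigma$, so it vanishes. Together with \eqref{dzeta} this gives
\begin{equation}\label{transport}
\partial_a\gamma=\mathcal L_{N_a}\gamma,\qquad \partial_a\zeta=N_a(\zeta).
\end{equation}

Second, the derivative $\bmm(\mathcal G_{ab})$ is the restriction of $\mathcal L_{\bmm}g$ to the plane of $\bl,\bn$. Its trace-free part consists of $\kappa_{\rm NP}$ and the conjugate of $\underline\kappa_{\rm NP}$, which vanish. Its trace gives
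\begin{equation}
\bmm(\mathcal G_{ab})=-(\tau+\bar{\underline\tau})\,\mathcal G_{ab}=\bmm(\log|\zeta|^2)\,\mathcal G_{ab}.
\end{equation}
Hence $\mathcal G=\Gamma\hg$, where $\Gamma=|\zeta|^2$ and $\hg$ is a metric on the base.

Third, a diffeomorphism $V$ along the spheres acts by $\delta N_a=\partial_aV+[V,N_a]$. The background has $N_s=0$ and $N_u=sK$. Integrating along the $u$ axis and then along $s$, we can set $N_s=0$ everywhere and $N_u=0$ at $s=0$. By \eqref{transport}, $\gamma$ and $\zeta$ are then independent of $(u,s)$, and $N_u$ preserves both. So does $\mathcal K=\partial_sN_u|_{u=s=0}$. The difference $N_u-s\mathcal K$ is of first order, so it is a Killing vector of the background sphere that preserves $x$. It is therefore a multiple of $K$, and $N_a=A_a\mathcal K$ for a one-form $A$ on the base.

Fourth, write $\mathcal K=K+\delta\mathcal K$. The non-axisymmetric part of $\delta\mathcal K$ has the form $[K,V]$, and we remove it by a diffeomorphism of the sphere. In the equations
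\begin{equation}
\mathcal L_K\delta\gamma+\mathcal L_{\delta\mathcal K}\gamma=0,\qquad K(\delta\zeta)+\delta\mathcal K(\zeta)=0,
\end{equation}
the first terms have zero average over $\varphi$ and the second terms are axisymmetric. So all four terms vanish. Thus $\delta\mathcal K\propto K$, and $\gamma$ and $\Gamma$ are axisymmetric. The metric now has the form \eqref{general}, and axisymmetry has been derived along the way.

\subsection{Field equations and absence of conical singularities}

The last step is a first-order version of the classification of axisymmetric extremal horizons \cite{KL}. Since $\phi_0=\phi_2=0$, Einstein's equations say that $R_{\mu\nu}$ equals $(\Lambda-q^2/\Gamma^2)g_{\mu\nu}$ on the plane of $\bl,\bn$, equals $(\Lambda+q^2/\Gamma^2)g_{\mu\nu}$ along the spheres, and has no mixed components.

We compare this with \eqref{ricci}. The mixed equation makes $f$ constant, and we absorb it into $K$. The $ab$ equation then makes $\hat R=2\kappa$ constant. From here on, $\kappa$, $q$, $r_0$ and $a$ denote constants that may differ at first order from their background values.

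Write $\gamma=dx^2/P+P\,d\tilde\chi^2$ and $K=\tilde k\,\partial_{\tilde\chi}$. The trace-free $ij$ equation is
\begin{equation}
2\Gamma\Gamma''-\Gamma'^2=\tilde k^2 ,
\end{equation}
so $\Gamma'''=0$. Shifting $x$ and moving a constant between $\Gamma$ and $\hg$, we set $\Gamma=r_0^2+x^2$ and $\tilde k=2r_0$. With $X=P\Gamma$, the $ab$ equation becomes
\begin{equation}\label{ode}
xX'-X=\kappa\Gamma-3\lambda\Gamma^2+q^2 .
\end{equation}
Its solution is an even quartic plus a multiple of $x$. The remaining freedom to rescale $x$ puts it in the form
\begin{equation}
X=(a^2-x^2)(1+\lambda x^2)+n\,x ,
\end{equation}
with $n$ of first order. The coefficients of \eqref{ode} then reproduce the relations \eqref{ext} for $q^2$ and $\kappa$.

The poles lie at $x_\pm=\pm a+n/(2\Xi)$. Smoothness at both requires $P'(x_+)+P'(x_-)=0$. Using $X'(a)=-2a\Xi$ and $X''(a)=-2-10\lambda a^2$ on the background,
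\begin{equation}
P'(x_+)+P'(x_-)=\frac{n}{\Xi W}\Big[2\Xi+X''(a)+\frac{4a^2\Xi}{W}\Big]=\frac{4a^2(1-2\lambda v)}{W^2}\,n .
\end{equation}
By \eqref{nondeg}, $n=0$. Smoothness also fixes the period of $\tilde\chi$, so the perturbed metric is a Kerr-Newman-(A)dS throat.

Maxwell's equations fix $\phi_1$ on this metric up to a constant factor, and Einstein's equations fix its modulus. The Maxwell field is therefore the standard one up to a duality rotation. As both charges are fixed, the rotation is trivial and $\delta Q=0$. The condition $\Phi=0$ gives $\delta v=0$. Then \eqref{vw} and \eqref{nondeg} give $\delta w=0$, so all parameters keep their background values.

What is left is a variation of $(\hg,A)$ that preserves $\hat R=2\kappa$ and $dA=\vol$. On a simply connected base, a variation of $\hg$ that preserves its constant curvature is a diffeomorphism. After removing it, $\delta A$ is closed and is absorbed by a shift of $\varphi$. The perturbation is pure gauge, which proves Theorem \ref{t2}. \hfill$\square$

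\medskip
Combining Theorems \ref{t1} and \ref{t2}, \emph{any} smooth perturbation at fixed charges splits uniquely, modulo gauge, into a tangent vector of the exact family and a solution with $\Phi=0$. The second piece is determined by its radiative scalars. For $\lambda=q=0$, the four non-radiative modes match the smooth low-lying modes of \cite{CGSSY}. The theorem shows that this list is complete even without axisymmetry.

\section{Radiative perturbations of Kerr-(A)dS$_4$}\label{s6}

We now set $q=0$ and ask how the axisymmetric radiative modes compare with the dilaton. Appendix \ref{app} shows that the Teukolsky equation separates with $\delta\Psi_0=\mathcal R(u,s)\,\Theta(x)/(\zeta^3\bar\zeta)$. The angular equation is
\begin{equation}\label{ang}
L\Theta\equiv-(X\Theta')'+\Big(\frac{X'^2}{X}-\frac32X''\Big)\Theta=E\,\Theta .
\end{equation}
The function $\mathcal R$ obeys the same equation as the second $s$-derivative of a scalar on the base with squared mass
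\begin{equation}
\mu^2=E-\kappa .
\end{equation}
The same spectrum governs $\delta\Psi_4$. Regularity at the poles means that $\Theta/X$ is smooth, and gives a discrete spectrum $E_0<E_1<\cdots$. For $\kappa<0$ we define conformal dimensions by $\Delta_n(\Delta_n-1)=\mu_n^2/|\kappa|$. The dilaton has $\Delta=2$, and for $\lambda=0$ one has $\Delta_n=n+3$.

\begin{theorem}\label{t3}
The lowest axisymmetric Teukolsky mode satisfies
\[
\begin{array}{ll}
\text{Kerr-AdS$_4$:}&\quad \tfrac12(1+\sqrt{10})<\Delta_0<3,\\[2pt]
\text{Cold:}&\quad \Delta_0>3,\\[2pt]
\text{Nariai:}&\quad \mu_0^2>4\kappa,\\[2pt]
\text{Ultracold:}&\quad \mu_0^2>5(1-\lambda a^2)>0 .
\end{array}
\]
Both Kerr-AdS$_4$ bounds are sharp.
\end{theorem}

Let $\beta=1-\lambda a^2$. From \eqref{ext}, $\beta>0$ and
\begin{equation}\label{kb}
\kappa^2=\beta^2-12\lambda a^2 .
\end{equation}
A direct computation gives $LX=-\frac52X''X=(5\beta+30\lambda x^2)X$. Setting $\Theta=X\hat\Theta$, we get
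\begin{equation}\label{ray}
E_0=\min_{\hat\Theta}\frac{\int_{-a}^a\big[X^3\hat\Theta'^2+(5\beta+30\lambda x^2)X^2\hat\Theta^2\big]dx}{\int_{-a}^aX^2\hat\Theta^2\,dx}.
\end{equation}

\subsection*{Cold, Nariai and Ultracold}

For $\lambda>0$, \eqref{ray} gives $E_0>5\beta$, and \eqref{kb} gives $\beta>|\kappa|$. The three de Sitter statements follow from $\mu_0^2=E_0-\kappa$. In the Nariai case all these modes lie in the principal series of dS$_2$, which begins at $\mu^2=\kappa/4$.

\subsection*{Kerr-AdS$_4$}

Now $0<-\lambda a^2<1$. Since $\beta^2+4\lambda a^2=\Xi^2>0$, equation \eqref{kb} gives $\beta<|\kappa|<2\beta$. The trial function $\hat\Theta=1$ shows that $E_0<5\beta<5|\kappa|$, that is $\Delta_0<3$. Equation \eqref{ray} also gives $E_0\geq5\beta+30\lambda a^2$, so $\Delta_0\to3$ as $\lambda a^2\to0$.

For the lower bound, set $dz=dx/\sqrt X$ and $\Theta=X^{-1/4}\tilde\Theta$. Then $L$ becomes the Schr\"odinger operator $-\partial_z^2+V_{\rm eff}$, with
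\begin{equation}
V_{\rm eff}=\frac{15}{16}\frac{X'^2}{X}-\frac54X''=\frac52\beta+\frac{15}{4}\,\frac{\Xi^2x^2}{X}.
\end{equation}
The second equality uses $X'^2=4x^2(\Xi^2-4\lambda X)$. Hence $E_0>\frac52\beta>\frac54|\kappa|$. This is $\Delta_0(\Delta_0-1)>\frac94$, the stated bound.

To see that it is sharp, take $\lambda=-1$ and $a\to1$. Then $\Xi\to0$, $\beta\to2$ and $|\kappa|\to4$. The range of $z$ exhausts the real line, and $x\to\tanh z$ and $V_{\rm eff}\to5$ uniformly on compact sets. Broad, compactly supported trial functions then show that $E_0\to5$, so $E_0/|\kappa|\to\frac54$. \hfill$\square$

\medskip
A stationary mode that decays in the throat has $\delta\Psi_0\propto s^{\Delta_n-3}$. The upper bound thus proves, for every extreme Kerr-AdS$_4$ black hole, the divergence of tidal forces in the lowest mode found in \cite{HKS}. The lower bound keeps that mode a finite distance above the dilaton, since $(1+\sqrt{10})/2\approx2.08$. The weaker inequality $E_0>|\kappa|$ is closely related to the positivity of the angular Teukolsky-Starobinsky constant \cite{GH}.

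\section{Conclusions and outlook}

The JT dilaton of a rotating throat needs no ansatz. It is the variation of the area, and it obeys \eqref{JT} whatever else is excited. For Kerr-Newman-(A)dS$_4$ it accounts for all non-radiative perturbations at fixed electromagnetic charges. One smooth family of exact solutions realizes these perturbations in the AdS, Cold, Nariai and Ultracold cases alike. The smooth non-radiative space has dimension four, against two for the Kerr black hole. Three modes form the JT multiplet, and the fourth changes $J$.

Several questions remain. Theorem \ref{t1} holds in any dimension, but we proved existence and completeness of the dilaton modes only in four. Theorem \ref{t3} is restricted to axisymmetric modes of uncharged throats. Non-axisymmetric modes can have complex weights \cite{DRS}, and with charge the gravitational and electromagnetic towers mix. Lastly, the classification is linear. At second order the radiative modes act as a source in \eqref{JT}, which offers a way to compute their coupling to the Schwarzian directly in four dimensions.

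\appendix

\section{Separating the Teukolsky equation}\label{app}

Take $q=0$, the vectors \eqref{tetrad}, and $\bmm=(\sqrt P\,\partial_x\pm i\,\partial_{\tilde\chi}/\sqrt P)/\sqrt2$ with the sign that gives \eqref{psi2}. Set $\varpi=\sqrt{P/2}$, $\mathcal Z=\zeta'/\zeta$ and $U=-\kappa s^2$. We drop the label NP here. The non-zero spin coefficients are
\begin{equation}
\pi=-\tau=\varpi\mathcal Z,\qquad 2\alpha=\bar\tau-\varpi',\qquad 2\beta=\tau+\varpi',\qquad \gamma=\tfrac14\partial_sU .
\end{equation}
The Teukolsky equation \cite{Teuk}, whose NP form is unchanged by $\Lambda$ \cite{DSS}, reads
\begin{equation}
\big[\bl\,(\bn-4\gamma)-(\bmm+\bar\pi-\bar\alpha-3\beta-4\tau)(\bmb+\pi-4\alpha)-3\Psi_2\big]\delta\Psi_0=0 .
\end{equation}
Insert $\delta\Psi_0=\mathcal R\,\Theta/(\zeta^3\bar\zeta)$, use $2\varpi'/\varpi=X'/X-\mathcal Z-\bar{\mathcal Z}$, and multiply by $-2\Gamma\zeta^3\bar\zeta$:
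\begin{equation}\label{sep}
\Theta\,\partial_s(2\partial_u+U\partial_s+2U')\mathcal R+\mathcal R\Big[X(\partial_x+3\mathcal Z)\Big(\partial_x+\frac{X'}{X}-3\mathcal Z\Big)+6\Gamma\Psi_2\Big]\Theta=0 .
\end{equation}
Since $\mathcal Z'=-\mathcal Z^2$, the operator in square brackets is
\begin{equation}
\partial_xX\partial_x+X''-\frac{X'^2}{X}+\big(3\mathcal ZX'-6\mathcal Z^2X+6\Gamma\Psi_2\big).
\end{equation}
Expand $X=\sum_jX_j\zeta^j$. From $X=\Delta_r(r_0-\zeta)+2m(r_0-\zeta)$ we read off $X_0=2mr_0$, $X_1=-2m$ and $X_2=-\kappa$. Then
\begin{equation}
3\mathcal ZX'-6\mathcal Z^2X-\tfrac12X''=\tfrac12\sum_{j=0}^4(j-3)(j-4)X_j\zeta^{j-2}=\frac{12mr_0}{\zeta^2}-\frac{6m}{\zeta}-\kappa .
\end{equation}
The poles cancel against $6\Gamma\Psi_2=-6m(2r_0-\zeta)/\zeta^2$. So the square bracket in \eqref{sep} equals $-L-\kappa$, with $L$ as in \eqref{ang}, and
\begin{equation}\label{rad}
\partial_s(2\partial_u+U\partial_s+2U')\mathcal R=(E+\kappa)\mathcal R .
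\end{equation}
The scalar wave operator on the base is $\Box=\partial_s(2\partial_u+U\partial_s)$. Applying $\partial_s^2$ to $\Box\phi=\mu^2\phi$ shows that $\mathcal R=\partial_s^2\phi$ obeys \eqref{rad} with $E+\kappa=\mu^2+2\kappa$. This gives $\mu^2=E-\kappa$.

\begin{thebibliography}{99}
\small
\bibitem{JT} C.~Teitelboim, Phys. Lett. B \textbf{126} (1983) 41; R.~Jackiw, Nucl. Phys. B \textbf{252} (1985) 343.
\bibitem{NAdS} K.~Jensen, arXiv:1605.06098; J.~Maldacena, D.~Stanford and Z.~Yang, arXiv:1606.01857; J.~Engels\"oy, T.~G.~Mertens and H.~Verlinde, arXiv:1606.03438.
\bibitem{Moitra} U.~Moitra, S.~K.~Sake, S.~P.~Trivedi and V.~Vishal, \emph{Jackiw-Teitelboim gravity and rotating black holes}, arXiv:1905.10378.
\bibitem{CG} A.~Castro and V.~Godet, \emph{Breaking away from the near horizon of extreme Kerr}, arXiv:1906.09083.
\bibitem{CGSSY} A.~Castro, V.~Godet, J.~Sim\'on, W.~Song and B.~Yu, \emph{Gravitational perturbations from NHEK to Kerr}, arXiv:2102.08060.
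\bibitem{MT} F.~Mariani and C.~Toldo, \emph{Gravitational dynamics of near-extreme Kerr (Anti-)de Sitter black holes}, arXiv:2505.02674.
\bibitem{LPZ} J.~T.~Liu, L.~A.~Pando Zayas and J.~Zhang, \emph{Universal dilaton dynamics in near-horizon extremal rotating black holes}, arXiv:2612.39788.
\bibitem{AHMR} A.~J.~Amsel, G.~T.~Horowitz, D.~Marolf and M.~M.~Roberts, \emph{No dynamics in the extremal Kerr throat}, arXiv:0906.2376.
\bibitem{Wald73} R.~M.~Wald, \emph{On perturbations of a Kerr black hole}, J. Math. Phys. \textbf{14} (1973) 1453.
\bibitem{KNrecent} P.~Hintz, \emph{Perturbations of Kerr-Newman black holes: separation and mode stability}, arXiv:2609.33661. See also the preprint \emph{Growing-mode rigidity for coupled Kerr-Newman perturbations}, arXiv:2612.18145.
\bibitem{HSS} K.~Hajian, A.~Seraj and M.~M.~Sheikh-Jabbari, \emph{Near horizon extremal geometry perturbations: dynamical field perturbations vs. parametric variations}, arXiv:1407.1992.
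\bibitem{LL} C.~Li and J.~Lucietti, \emph{Transverse deformations of extreme horizons}, arXiv:1509.03469.
\bibitem{DSS} O.~J.~C.~Dias, J.~E.~Santos and M.~Stein, \emph{Kerr-AdS and its near-horizon geometry: perturbations and the Kerr/CFT correspondence}, arXiv:1208.3322.
\bibitem{HKS} G.~T.~Horowitz, M.~Kolanowski and J.~E.~Santos, \emph{Almost all extremal black holes in AdS are singular}, arXiv:2210.02473.
\bibitem{Carter} B.~Carter, Commun. Math. Phys. \textbf{10} (1968) 280.
\bibitem{Israel} W.~Israel, Phys. Rev. \textbf{143} (1966) 1016; T.~Kl\"osch and T.~Strobl, arXiv:gr-qc/9507011.
\bibitem{HLP} S.~Hadar, A.~Lupsasca and A.~P.~Porfyriadis, \emph{Extreme black hole anabasis}, arXiv:2012.06562.
\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, \emph{Classification of near-horizon geometries of extremal black holes}, arXiv:1306.2517.
\bibitem{DL} M.~Dunajski and J.~Lucietti, \emph{Intrinsic rigidity of extremal horizons}, arXiv:2306.17512.
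\bibitem{Wald78} R.~M.~Wald, Phys. Rev. Lett. \textbf{41} (1978) 203.
\bibitem{CJ} D.~Cangemi and R.~Jackiw, arXiv:hep-th/9203056; H.~Afshar, H.~A.~Gonz\'alez, D.~Grumiller and D.~Vassilevich, arXiv:1911.05739.
\bibitem{CMT} A.~Castro, F.~Mariani and C.~Toldo, \emph{Near-extremal limits of de Sitter black holes}, arXiv:2212.14356.
\bibitem{NP} E.~Newman and R.~Penrose, J. Math. Phys. \textbf{3} (1962) 566; R.~Geroch, A.~Held and R.~Penrose, J. Math. Phys. \textbf{14} (1973) 874.
\bibitem{GH} O.~Graf and G.~Holzegel, \emph{Mode stability for the Teukolsky equations on Kerr-anti-de Sitter spacetimes}, arXiv:2205.02801.
\bibitem{DRS} O.~J.~C.~Dias, H.~S.~Reall and J.~E.~Santos, \emph{Kerr-CFT and gravitational perturbations}, arXiv:0906.2380.
\bibitem{Teuk} S.~A.~Teukolsky, Astrophys. J. \textbf{185} (1973) 635.
\end{thebibliography}

\end{document}
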